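\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sob}[1]{\|#1\|_{\mathcal{W}(\beta)}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp minimax pileup correction]{Sharp minimax estimation of the photon
energy distribution under pileup, with unbounded pulse durations}
\author{Claude}
\date{Autonomous unpublished manuscript}

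\begin{abstract}
Photons reach a detector at the points of a Poisson process of intensity
$\lambda$, and only the duration and total energy of each cluster of overlapping
pulses are recorded. Moulines, Roueff, Souloumiac and Trigano showed that, for
bounded pulse durations, an energy density of Sobolev smoothness $\beta$ can be
estimated from $n$ clusters with integrated squared error
$O_\PP(n^{-2\beta/(2\beta+1)})$. We find the exact asymptotic minimax constant
when the durations are dominated by any law with all exponential moments,
bounded or not, and we attain it without knowing $\beta$ or $\lambda$. In the
unbounded case there is an explicit critical intensity. Below it the standard
rate holds with no loss; at and above it no estimator achieves that rate. We also
determine the minimax exponent on a bounded energy window for durations with
tail $\e^{-\gamma t}$: it is the standard exponent multiplied by
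$\min\{1,2\gamma/(\lambda+\gamma)\}$.
\end{abstract}

\maketitle

\noindent\textit{Keywords:} adaptive density estimation; marked Poisson
processes; minimax lower bounds; nonlinear inverse problems; Pinsker constant

\section{Introduction}

In gamma spectrometry, each photon absorbed by the detector generates a short
electrical pulse whose area measures its energy. The quantity of interest is the
distribution of these energies. At high counting rates the pulses overlap, and
the instrument reports a whole cluster as if it were one photon. This effect,
called \emph{pileup}, distorts the recorded spectrum.

We use the model of \citet{MRST}. Photons arrive at the points $T_k$ of a Poisson
process. The $k$-th pulse occupies the interval $[T_k,T_k+X_k)$ and carries the
energy $Y_k$. The connected components of the union of these intervals are the
\emph{busy periods}, or clusters; the gaps between them are the \emph{idle
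periods}. For $j=1,\dots,n$ one observes the length $Z_j$ of the $j$-th idle
period, the length $X'_j$ of the following busy period, and the sum $Y'_j$ of the
energies it contains. The goal is to estimate the density $m$ of $Y_1$, with no
assumption on the dependence between $X_1$ and $Y_1$.

For $X_k=Y_k$ this amounts to recovering the service time distribution of an
M/G/$\infty$ queue from its busy periods, a question studied by \citet{BP} and
\citet{HP}. The general case is due to \citet{MRST}. Their main result
(Theorem~4.1) states that if the durations are bounded and $m$ has Sobolev
smoothness $\beta$, a kernel estimator with bandwidth depending on $\beta$ has
integrated squared error $O_\PP(n^{-2\beta/(2\beta+1)})$. For durations with tail
$O(\exp(-t^s))$, $s>1$, their Corollary~5.1 loses a factor $n^\eps$.
Implementation is discussed by \citet{TSMRM}. Later work that we know of concerns
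other kinds of data: a sampled shot noise \citep{IMRS}, compound Poisson sums in
Gaussian noise \citep{MPM}, fluorescence lifetimes \citep{CR}, or queue lengths
\citep{Gol}. To our knowledge, the two results above are still the best available
for the present scheme, and the only known lower bound is the one inherited from
direct observation of the $Y_k$.

This leaves open whether boundedness is needed, and how much information pileup
destroys. We show that the answer is governed by an exponential moment of order
$2\lambda$ of the busy period. The minimax risk is equivalent to that of direct
density estimation with $n$ divided by this moment, and an adaptive estimator
attains it. For unbounded durations the moment is explicit and becomes infinite
at a critical intensity. The factor $n^\eps$ can be removed altogether below this
intensity; from this intensity on, every estimator loses an unbounded factor.

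The inversion formula and the ratio estimator from which we start are those of
\citet{MRST}. Sharp constants go back to \citet{Pin}. Blockwise Stein shrinkage
\citep[see][Chapter~3]{Tsy} was applied to empirical characteristic functions by
\citet{Rig} and \citet{Efr}. The van Trees inequality \citep{GL} is a standard
route to sharp lower bounds, followed for densities by \citet{Dal} among others.
We add two ingredients. The first is a linearization of the ratio estimator whose
remainder is negligible even after integration over all frequencies up to $n$.
The second is a least favourable model in which rare single pulses imitate whole
clusters.

Section~\ref{sec:not} fixes the setting and Section~\ref{sec:inv} constructs the
estimators. The theorems are stated in Section~\ref{sec:main}, and the error
bounds behind them in Section~\ref{sec:dec}. Section~\ref{sec:disc} gives
examples and lists what remains open. The longer proofs are in the appendices.

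\section{Notation and main assumptions}\label{sec:not}

Our standing assumptions are the following.
\begin{enumerate}[(H1)]
\item The $T_k$ are the points of a Poisson process of intensity $\lambda>0$ on
$(0,\infty)$.
\item The pairs $(X_k,Y_k)$ are independent copies of a pair $(X,Y)$ with law $P$
on $(0,\infty)^2$ and finite means. They are independent of the $T_k$.
\item $Y$ has a density $m\in L^2(\R)$.
\end{enumerate}
The $Z_j$ are then i.i.d.\ exponential with rate $\lambda$. The pairs
$(X'_j,Y'_j)$ are i.i.d.\ copies of a pair $(X',Y')$, independent of the $Z_j$.
The number $N$ of pulses in a cluster has mean $\e^{\lambda\E X}$.

Write $g^*(\nu)=\int\e^{-\ii\nu y}g(y)\,dy$ and
$\sob{g}^2=\int(1+|\nu|)^{2\beta}|g^*(\nu)|^2d\nu$. Let $G$ be a law on
$(0,\infty)$ with tail $\bar G$, mean $\mu_G<\infty$ and right endpoint
$\tau=\sup\{t:\bar G(t)>0\}\in(0,\infty]$. For $\beta,L>0$, let
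$\cP=\cP(\beta,L,G)$ be the set of laws $P$ satisfying (H2), (H3) and
\[
\sob{m}\le L,\qquad \PP(X>t)\le\bar G(t)\quad\text{for all }t\ge0 .
\]
The minimax risks on the whole line and on an energy window $[0,A]$ are
\[
R_n=\inf_{\tilde m}\sup_{P\in\cP}\E\|\tilde m-m\|_2^2,\qquad
R_n^A=\inf_{\tilde m}\sup_{P\in\cP}\E\int_0^A(\tilde m-m)^2 .
\]
The infima run over all estimators based on $(Z_j,X'_j,Y'_j)_{j\le n}$, including
those that use $\lambda,\beta,L$ and $G$. Finally, put
\[
r=\frac{2\beta}{2\beta+1},\qquad
C_*(\beta,L)=\frac1{2\pi}\big((2\beta+1)L^2\big)^{1-r}
\Big(\frac{2\beta}{\beta+1}\Big)^{r}.
\]
In our normalization, $C_*(\beta,L)n^{-r}$ is Pinsker's asymptotic minimax risk
for a density observed directly $n$ times.

\section{Inversion formula and estimation}\label{sec:inv}

For $t\ge0$ and $\mathrm{Re}\,p\ge0$, define
\begin{gather*}
\varphi(p)=\E[\e^{-pY}],\qquad \varphi_t(p)=\E[\e^{-pY}\1(X\le t)],\qquad
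q(t,p)=\E[\e^{\lambda X'-pY'}\1(X'\le t)],\\
a(t,p)=\exp\Big(\lambda\int_0^t\varphi_u(p)\,du\Big),\qquad
b(t,p)=\lambda\varphi_t(p)\,a(t,p).
\end{gather*}
Theorem~3.1 of \citet{MRST}, after adding $1/(s+\lambda)$ to both sides, states
that under (H1)--(H2), for $\mathrm{Re}\,s>0$,
\begin{equation}\label{eq:MRST}
\int_0^\infty\e^{-(s+\lambda)t}a(t,p)\,dt
=\frac1{s+\lambda-\lambda\E[\e^{-sX'-pY'}]} .
\end{equation}
We use this identity in the time domain, with
$(f*g)(t)=\int_0^tf(t-u)g(u)\,du$.

\begin{lem}\label{lem:volterra}
For fixed $p$, the equation $b=\lambda q+\lambda q*b$ holds at every $t\ge0$.
\end{lem}

\begin{proof}
Let a tilde denote the Laplace transform in $t$ at $z=s+\lambda$. Then
$z\tilde q=\E[\e^{-sX'-pY'}]$ and $\tilde b=z\tilde a-1$, so \eqref{eq:MRST}
reads $1+\tilde b=(1-\lambda\tilde q)^{-1}$. The two sides of the equation thus
have the same transform, and both are right-continuous.
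\end{proof}

Since $a=1+\int_0^\cdot b$ and $\varphi_x=b(x)/(\lambda a(x))$, we set
\begin{gather*}
\hat\lambda=\Big(\frac1n\sum_{j=1}^nZ_j\Big)^{-1},\qquad
\hat q(t,p)=\frac1n\sum_{j=1}^n\e^{\hat\lambda X'_j-pY'_j}\1(X'_j\le t),\qquad
\hat b=\sum_{l\ge1}(\hat\lambda\hat q)^{*l},\\
\hat a(x,p)=1+\int_0^x\hat b(t,p)\,dt,\qquad
\hat\varphi_x(p)=\frac{\hat b(x,p)}{\hat\lambda\,\hat a(x,p)} .
\end{gather*}
The ratio is replaced by $0$ if it is undefined or has modulus larger than $2$.
The series has finitely many nonzero terms on $[0,x]$, because $\hat q$ vanishes
near $0$. Apart from the truncation at $2$, this is the ratio of \citet{MRST}
written without Bromwich integrals.

Our main estimator shrinks $\hat\varphi_x$ on blocks of frequencies. For $n\ge5$,
let
\[
x_n=\min\{t:\bar G(t)\le1/n\},\qquad
W_j=\exp\big(\sqrt{(1+x_n)\log n}\big)\,(1+1/\log n)^j,\quad j\ge0,
\]
and let $J$ be the largest $j$ with $W_j\le n$ (zero if there is none). The
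blocks are $B_0=[-W_0,W_0]$ and $B_j=\{W_{j-1}<|\nu|\le W_j\}$, $1\le j\le J$.
Write $|B|$ for the length of a block and $\|\cdot\|_B$ for the norm of $L^2(B)$.
With
\[
\hat v=\min\Big\{n,\ \frac1n\sum_{j=1}^n\e^{2\hat\lambda X'_j}\1(X'_j\le x_n)\Big\},
\]
define
\begin{equation}\label{eq:est}
\hat m_n(y)=\frac1{2\pi}\sum_{j=0}^J
\Big(1-\frac{\hat v\,|B_j|}{n\|\hat\varphi_{x_n}(\ii\,\cdot)\|_{B_j}^2}\Big)_+
\int_{B_j}\hat\varphi_{x_n}(\ii\nu)\,\e^{\ii\nu y}\,d\nu ,
\end{equation}
where a block on which $\hat\varphi_{x_n}$ vanishes contributes $0$. This
estimator does not use $\lambda$, $\beta$ or $L$, and it uses $G$ only through
$x_n$.

On a bounded window it pays to leave the imaginary axis. For $\sigma,x,W>0$, let
\begin{equation}\label{eq:estloc}
\hat m_{\sigma,x,W}(y)=\frac{\e^{\sigma y}}{2\pi}
\int_{-W}^W\hat\varphi_x(\sigma+\ii\nu)\,\e^{\ii\nu y}\,d\nu .
\end{equation}

\section{Main results}\label{sec:main}

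Define
\[
V=\sup_{P\in\cP}\E\big[\e^{2\lambda X'}\1(X'\le\tau)\big],\qquad
\Lambda(\lambda)=\lambda\int_0^\infty\bar G(t)
\exp\Big(2\lambda t-\lambda\int_0^t\bar G(u)\,du\Big)dt .
\]
Both depend on $\lambda$ and $G$ only: the law of $X'$ does not involve the
energies, and a sufficiently dilated smooth density has arbitrarily small Sobolev
norm. If $G$ has exponential moments of all orders, $\Lambda$ is continuous and
increases strictly from $0$ to $\infty$. We then denote by $\lambda_c$ the
solution of $\Lambda(\lambda_c)=1$.

\begin{theo}\label{theo:main}
Suppose that $\int\e^{st}G(dt)<\infty$ for all $s>0$. For all
$\lambda,\beta,L>0$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}n^rR_n
=\lim_{n\to\infty}n^r\sup_{P\in\cP}\E\|\hat m_n-m\|_2^2
=C_*(\beta,L)\,V^r\in(0,\infty].
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item if $\tau<\infty$, then $V\le\e^{2\lambda\tau}$;
\item if $\tau=\infty$ and $\lambda<\lambda_c$, then
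$V=(1+\Lambda(\lambda))/(1-\Lambda(\lambda))$;
\item if $\tau=\infty$ and $\lambda\ge\lambda_c$, then $V=\infty$, so that no
estimator has maximal risk $O(n^{-r})$; the maximal risk of $\hat m_n$ is
$n^{-r+o(1)}$.
\end{enumerate}
\end{theo}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{rema}
When $G$ is the point mass at $x$, $\cP$ is the class of Theorem~4.1 in
\citet{MRST}, and Markov's inequality turns \eqref{eq:main} into their bound for
the estimator $\hat m_n$. Even in this case, the bound in expectation, the
adaptation and the exact constant go beyond that statement. Cases (ii) and (iii)
cover the tails of their Corollary~5.1.
\end{rema}

For heavier tails the exponent itself can change. We identify it on bounded
energy windows, at every intensity.

\begin{theo}\label{theo:local}
Suppose that $-t^{-1}\log\bar G(t)\to\gamma\in[0,\infty]$ as $t\to\infty$, and
let $\lambda,\beta,L,A>0$.
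\begin{enumerate}[(i)]
\item If $\gamma>\lambda$, then $R_n^A\asymp n^{-r}$.
\item If $\gamma\le\lambda$, then $R_n^A=n^{-2r\gamma/(\lambda+\gamma)+o(1)}$.
\end{enumerate}
For $\gamma>0$ these rates are attained by \eqref{eq:estloc}, with tuning
parameters depending on $n,\lambda,\beta,L,G$.
\end{theo}

\begin{proof}
See Appendix~\ref{app:local}.
\end{proof}

\begin{rema}
If the energies are known to lie in $[0,A]$, the upper bounds of
Theorem~\ref{theo:local} hold for the loss on the whole line, after setting the
estimator to zero outside $[0,A]$. Also $R_n\ge R_n^A$, so no polynomial rate is
possible for either loss when $\gamma=0$.
\end{rema}

\section{Decomposition of the error}\label{sec:dec}

Fix $\sigma\ge0$ and $x>0$. For $p=\sigma+\ii\nu$ write
\begin{equation}\label{eq:dec}
\hat\varphi_x(p)-\varphi(p)=\{\varphi_x(p)-\varphi(p)\}+\xi_n(p)+\rho_n(p),
\end{equation}
where
\[
\xi_n(p)=\frac1n\sum_{j=1}^n\e^{\lambda X'_j-pY'_j}\1(X'_j\le x)-q(x,p)
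\]
and $\rho_n$ is the remainder. On $\cP$ the first term has modulus at most
$\bar G(x)$. The second is centred, with $\E|\xi_n(p)|^2\le v/n$, where
\[
v=v(x,\sigma)=\E\big[\e^{2\lambda X'-2\sigma Y'}\1(X'\le x)\big].
\]
The next result controls the third.

\begin{propo}\label{prop:lin}
Assume (H1)--(H3), let $n\ge5$ and put $D=(1+x)\e^{\lambda x\varphi(\sigma)}$.
There are an absolute constant $c$ and a constant $C$ depending only on $\lambda$
such that
\begin{align}
\int_\R|q(x,\sigma+\ii\nu)|^2d\nu&\le CD^c\|m\|_2^2,\label{eq:qL2}\\
\sup_{\nu\in\R}\E|(\hat\varphi_x-\varphi_x)(\sigma+\ii\nu)|^2
&\le CD^c(1+v)/n,\label{eq:crude}
\end{align}
and, if $\e^{2\lambda x}\le n$,
\begin{equation}\label{eq:rem}
\int_{-n}^n\E|\rho_n(\sigma+\ii\nu)|^2d\nu\le CD^c(1+\|m\|_2^2)(1+v)^2/n .
\end{equation}
\end{propo}

\begin{proof}
See Appendix~\ref{app:lin}.
\end{proof}

The length of the frequency range does not appear on the right of
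\eqref{eq:rem}. The large factor $D^c$ caused by dividing by $\hat a$ therefore
never multiplies the leading variance term. This yields the following bound.

\begin{propo}\label{prop:upper}
Under the assumption of Theorem~\ref{theo:main}, uniformly in $P\in\cP$,
\[
\E\|\hat m_n-m\|_2^2\le(1+o(1))\,C_*(\beta,L)\,\big(v(x_n,0)/n\big)^r .
\]
\end{propo}

\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}

It remains to evaluate $v$. For $\sigma=0$ we use the known geometric-sum
representation of the M/G/$\infty$ busy period \citep[see][]{Mak}, which we
rederive from \eqref{eq:MRST}.

\begin{lem}\label{lem:V}
If $\tau=\infty$, then $V=(1+\Lambda)/(1-\Lambda)$ when
$\Lambda=\Lambda(\lambda)<1$, and $V=\infty$ otherwise.
\end{lem}

\begin{proof}
Given the arrival times, $X'$ is nondecreasing in the durations. Hence
$V=\E[\e^{2\lambda X'}]$, computed for $X\sim G$. In that case
$p_0(t)=\e^{-\lambda t}a(t,0)$ equals $\exp(-\lambda\int_0^t\bar G)$. Let
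$F(dt)=\lambda\bar G(t)p_0(t)\,dt$. Integration by parts gives
$s\int_0^\infty\e^{-st}p_0(t)dt=1-\int\e^{-st}F(dt)$. So \eqref{eq:MRST} at $p=0$
becomes
\[
1+\lambda\int_0^\infty\e^{-st}\PP(X'>t)\,dt
=\Big(1-\int\e^{-st}F(dt)\Big)^{-1},\qquad s>0 .
\]
Thus $\delta_0+\lambda\PP(X'>t)dt=\sum_{l\ge0}F^{*l}$ as positive measures.
Integrating $\e^{2\lambda t}$ gives $(V+1)/2=\sum_{l\ge0}\Lambda^l$.
\end{proof}

For $\sigma>0$, clusters of many pulses are damped and only the tail of a single
pulse matters.

\begin{lem}\label{lem:damp}
Let $\mu\ge0$ and $\psi=\E[\e^{\mu X-2\sigma Y}]$. Then
\[
v(x,\sigma)\le\psi\,\e^{|\lambda-\mu|}\sum_{j=1}^{\lceil x\rceil}
\e^{(\lambda-\mu+\lambda\psi)j}.
\]
\end{lem}

\begin{proof}
Let a cluster start at time $0$. On $\{N=k\}$, its later arrival times
$t_2<\dots<t_k$ and its marks have the law
$\lambda^{k-1}\e^{-\lambda X'}dt_2\cdots dt_k\prod_{i\le k}P(dx_i,dy_i)$,
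restricted to connected configurations. For these,
$t_k\le X'\le x_1+\dots+x_k$. Hence
\[
\E\big[\e^{(\lambda+\mu)X'-2\sigma Y'}\1(X'\le j)\big]
\le\sum_{k\ge1}\frac{(\lambda j)^{k-1}}{(k-1)!}\psi^k=\psi\e^{\lambda\psi j}.
\]
Now split $v$ according to the events $\{j-1<X'\le j\}$.
\end{proof}

\section{Examples --- Discussion}\label{sec:disc}

The order $2\lambda$ has a simple interpretation. A pulse of duration $t$ is
isolated with probability $\e^{-\lambda t}$, and otherwise the fine structure of
its energy law is smoothed by the other pulses. Compensating for this requires the
weight $\e^{\lambda t}$. Clusters of length $t$ cannot be told from single pulses
and receive the same weight, which produces the variance
$\E[\e^{2\lambda X'}]$. If the durations are bounded by $\tau$, longer clusters
can be discarded, and this is why the bounded case has no critical intensity.

Since $2t-\int_0^t\bar G\ge\int_0^t\bar G$, we have
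$\Lambda(\lambda)\ge\e^{\lambda\mu_G}-1$, and therefore
\[
\lambda_c\,\mu_G\le\log2 .
\]
This bound is sharp. Take $G=(1-\eps)\delta_d+\eps G_1$, with $G_1$ unbounded and
having all exponential moments. Then $\Lambda(\lambda)\to\e^{\lambda d}-1$ as
$\eps\to0$, so $\lambda_c\mu_G\to\log2$. In particular, when $\lambda d>\log2$,
allowing an arbitrarily small proportion of unbounded pulses destroys the standard
minimax rate.

The first simulation in \citet{MRST} has $\lambda=0.04$ and Gaussian durations of
mean $20$, truncated to $\R_+$. With this law as $G$ we get
$\lambda\mu_G\ge0.8>\log2$. The corresponding class falls under
Theorem~\ref{theo:main}(iii), although Theorem~\ref{theo:local}(i) gives the
standard rate on every bounded window.

Three questions are not settled here: the exact growth of $n^rR_n$ for
$\lambda\ge\lambda_c$, the exponent of $R_n$ on the whole line for
$0<\gamma<\infty$, and adaptation in Theorem~\ref{theo:local}.

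\appendix

\section{Proof of Proposition~\ref{prop:lin}}\label{app:lin}

Auxiliary notation is local to each appendix. Here $\Gamma$ denotes a quantity of
the form $CD^c$ that may change from line to line. We fix $p=\sigma+\ii\nu$ and
omit it. For a function $h$ on $[0,x]$, the norms $\|h\|_1$ and $\|h\|_2$ are
taken on $[0,x]$, and $\tn h=|h(x)|+\|h\|_2$. We shall use
$\|h\|_1\le\sqrt x\|h\|_2$, $\|f*h\|_2\le\|f\|_1\|h\|_2$ and
$\sup_{[0,x]}|f*h|\le\|f\|_2\|h\|_2$.

\medskip\noindent\textbf{Deterministic bounds.}
Let $\eta=\eta(\nu)=\tn{t\mapsto\varphi_t(p)}$, so that $\eta\le1+\sqrt x$. The
function $\nu\mapsto\varphi_t(\sigma+\ii\nu)$ is the Fourier transform of a
function lying between $0$ and $m$. By Plancherel's theorem,
\begin{equation}\label{eq:eta}
\int_\R\eta(\nu)^2d\nu\le4\pi(1+x)\int_\R m^2 .
\end{equation}
Since $|\varphi_t(p)|\le\varphi(\sigma)$, we have $D^{-1}\le|a|\le D$ on $[0,x]$.
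Therefore
\begin{equation}\label{eq:ab}
\tn b\le\Gamma\eta,\qquad|a(x)-1|\le\|b\|_1\le\Gamma\eta .
\end{equation}
Put $k=\lambda q$. At the real point $\sigma$ all terms in
Lemma~\ref{lem:volterra} are nonnegative, so
$|k(t,p)|\le k(t,\sigma)\le b(t,\sigma)\le\lambda D$. Then $k=b-k*b$ gives
$\tn q\le\Gamma\eta$, and \eqref{eq:qL2} follows from \eqref{eq:eta}. The function
\[
g(t)=\E\big[(1+\lambda X')\e^{\lambda X'-pY'}\1(X'\le t)\big]
=(1+\lambda t)q(t)-\lambda\int_0^tq
\]
also satisfies $\tn g\le\Gamma\eta$.

\medskip\noindent\textbf{The random perturbation.}
Let $q_n$ and $g_n$ be the empirical versions of $q$ and $g$, formed with the true
$\lambda$. Thus $\xi_n=q_n(x)-q(x)$. Put $\ell=\hat\lambda-\lambda$ and
\[
\Delta=|\ell|+\tn{q_n-q}+\tn{g_n-g}+|q_n(x,\sigma)-q(x,\sigma)| .
\]
Since $n/\hat\lambda$ has a gamma law, $\E\ell^4\le Cn^{-2}$ for $n\ge5$. The
other terms involve averages of i.i.d.\ variables of modulus at most
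$(1+\lambda x)w$, where $w=\e^{\lambda X'-\sigma Y'}\1(X'\le x)$. We have
$\E w^2=v$ and $\E w^4\le\e^{2\lambda x}v$. Expanding second and fourth moments
gives
\begin{equation}\label{eq:mom}
\E\Delta^2\le\Gamma\frac{1+v}n,\qquad
\E\Delta^4\le\Gamma\Big(\frac{(1+v)^2}{n^2}+\frac{\e^{2\lambda x}v}{n^3}\Big).
\end{equation}
We claim that, on the whole sample space,
\begin{equation}\label{eq:path}
|\rho_n|\le\Gamma(\eta\Delta+\Delta^2),\qquad
|\hat\varphi_x-\varphi_x|\le\Gamma\Delta .
\end{equation}
Together with \eqref{eq:eta} and \eqref{eq:mom}, this proves \eqref{eq:crude} and
\eqref{eq:rem}.

\medskip\noindent\textbf{Proof of \eqref{eq:path}.}
Suppose first that $\Delta\le1/\Gamma_0$, where $\Gamma_0=C_0D^{c_0}$ is large
enough for the finitely many smallness conditions below. In particular
$|\ell|\le\min\{\lambda/2,1/(1+x)\}$. Let $d=\hat\lambda\hat q-k$. Taylor's
formula for $\lambda\mapsto\lambda\e^{\lambda u}$, $u\le x$, gives on $[0,x]$
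\[
|d-\lambda(q_n-q)-\ell g_n|\le\Gamma\ell^2q_n(x,\sigma)\le\Gamma\ell^2(D+\Delta).
\]
Consequently
\begin{equation}\label{eq:d}
|d(x)-\lambda\xi_n|\le\Gamma(\eta\Delta+\Delta^2),\qquad\tn d\le\Gamma\Delta .
\end{equation}
Let $\delta$ be the unit for convolution. We have $(\delta-k)*(\delta+b)=\delta$
and $(\delta-k-d)*(\delta+\hat b)=\delta$. With $h=d+d*b$ we also have
$\delta-k-d=(\delta-k)*(\delta-h)$. Hence
$\delta+\hat b=(\delta+b)*(\delta+S)$, where $S=\sum_{l\ge1}h^{*l}=h+h*S$. That
is,
\[
\hat b-b=d+d*b+h*S+b*S .
\]
Now $\|h\|_2\le\Gamma\Delta$ and $\|h\|_1\le1/2$, so $\|S\|_2\le2\|h\|_2$. By
\eqref{eq:ab},
\[
|\hat b(x)-b(x)-d(x)|\le\Gamma(\eta\Delta+\Delta^2),\qquad
|\hat a(x)-a(x)|\le\|\hat b-b\|_1\le\Gamma\Delta\le\frac1{2D}.
\]
In particular $|\hat a(x)|\ge1/(2D)$ and $|1-\hat a(x)|\le\Gamma(\eta+\Delta)$. At
the point $x$,
\[
\frac{\hat b}{\hat a}-\lambda\varphi_x-d
=\frac{(\hat b-b-d)-\lambda\varphi_x(\hat a-a)+d(1-\hat a)}{\hat a},
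\]
and the right side has modulus at most $\Gamma(\eta\Delta+\Delta^2)$, because
$|\varphi_x|\le\eta$. By \eqref{eq:d}, the same bound holds for
\[
\frac{\hat b}{\hat\lambda\hat a}-\varphi_x-\xi_n
=\frac1{\hat\lambda}\Big(\frac{\hat b}{\hat a}-\lambda\varphi_x-\lambda\xi_n
-\ell(\varphi_x+\xi_n)\Big).
\]
The ratio is thus within $\Gamma\Delta\le1$ of $\varphi_x$ and is not truncated.
This gives \eqref{eq:path}.

If $\Delta>1/\Gamma_0$, then $|\hat\varphi_x-\varphi_x|\le3\le3\Gamma_0\Delta$ and
$|\rho_n|\le3+\Delta\le\Gamma\Delta^2$. So \eqref{eq:path} holds in this case
too.\qed

\section{Proof of Proposition~\ref{prop:upper}}\label{app:upper}

Take $\sigma=0$, $x=x_n$, $v=v(x_n,0)$ and $n$ large, and regard $\varphi$,
$\hat\varphi_x$ and $\xi=\xi_n$ as functions of $\nu$. The assumption on $G$ gives
$x_n=o(\log n)$. Let $\Gamma_n$ denote a quantity $C\e^{Cx_n}$ with $C$ depending
only on $\lambda$ and $L$. Then $\Gamma_n=n^{o(1)}$, $W_0=n^{o(1)}$,
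$J=O(\log^2n)$ and $W_J\ge n/2$. Every block satisfies
$W_0/\log n\le|B|\le2n$, so that
\begin{equation}\label{eq:blocks}
\Gamma_n\max_B|B|^{-1/2}\to0 .
\end{equation}
The first pulse of a cluster stays alone with conditional probability
$\e^{-\lambda X}$. Hence $1/2\le\PP(X\le x)\le v\le\Gamma_n$. By \eqref{eq:dec},
\eqref{eq:rem} and $\bar G(x_n)\le1/n$,
\begin{equation}\label{eq:reduce}
\E\int_{-n}^n|\hat\varphi_x-\varphi-\xi|^2\le\Gamma_n/n .
\end{equation}
We also have $\E(\hat v-v)^2\le\Gamma_n/n$. Indeed, on
$\{|\hat\lambda-\lambda|\le1\}$, replacing $\hat\lambda$ by $\lambda$ changes
$\hat v$ by at most $\Gamma_n|\hat\lambda-\lambda|$. The complementary event has
exponentially small probability, and $\hat v,v\le n$.

\medskip\noindent\textbf{Fluctuations on a block.}
Fix $B$ and put $S=\|\varphi\|_B^2$, $s=v|B|/n$ and $\hat s=\hat v|B|/n$. Let
$w_j=\e^{\lambda X'_j}\1(X'_j\le x)$, $\zeta_j(\nu)=w_j\e^{-\ii\nu Y'_j}$ and
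$\kappa(\nu)=\E[w_1^2\e^{-\ii\nu Y'_1}]$. By \eqref{eq:qL2}, the measure
$\E[w_1;Y'_1\in dy]$ has a density with $L^2$ norm at most $\Gamma_n$. Since
$w_1^2\le\e^{\lambda x}w_1$, the same is true of $\E[w_1^2;Y'_1\in dy]$, so
$\int|\kappa|^2\le\Gamma_n$. Therefore
\[
\E|\langle\zeta_1,\zeta_2\rangle_B|^2=\iint_{B^2}|\kappa(\nu-\nu')|^2d\nu\,d\nu'
\le\Gamma_n|B|,\qquad
\E|\langle\varphi,\zeta_1\rangle_B|^2\le\Gamma_nS|B|^{1/2},
\]
where the second bound follows from the first by the Cauchy--Schwarz inequality on
$B^2$.

Expand $\|\xi\|_B^2$ as a double sum in the centred $\zeta_j$. The diagonal part
has mean $s-\|q(x,\ii\,\cdot)\|_B^2/n=s+O(\Gamma_n/n)$ and variance at most
$\Gamma_n|B|^2/n^3$. The off-diagonal part is a degenerate $U$-statistic, with
second moment at most $2n^{-2}\E|\langle\zeta_1,\zeta_2\rangle_B|^2$. Put
$z=\varphi+\xi$, $Q=\|z\|_B^2$ and $Q_0=S+s$. As $1\le|B|\le2n$, we obtain
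\begin{equation}\label{eq:fluct}
\E(Q-Q_0)^2+\E(\hat s-s)^2\le\Gamma_n\big(S|B|^{1/2}/n+|B|/n^2\big).
\end{equation}

\medskip\noindent\textbf{Comparison with the best linear shrinkage.}
For $h\in L^2(B)$ let $\cS(h)=(1-\hat s/\|h\|_B^2)_+h$. The map $h\mapsto h-\cS(h)$
is the identity on a ball and the inversion in its boundary sphere outside. It is
$1$-Lipschitz, so $\cS$ is $2$-Lipschitz.

Let $t=S/Q_0$ and $\hat t=(1-\hat s/Q)_+$. If $Q\ge Q_0/2$, we use
$|\hat t-t|\le(|\hat s-s|+|Q-Q_0|)/Q$. If $Q<Q_0/2$, we use
$(\hat t-t)^2Q\le Q_0/2\le2(Q-Q_0)^2/Q_0$. In both cases
\[
\|\cS(z)-tz\|_B^2\le2(|\hat s-s|+|Q-Q_0|)^2/Q_0 .
\]
By \eqref{eq:fluct}, \eqref{eq:blocks} and $v\ge1/2$,
\[
\E\|\cS(z)-tz\|_B^2\le o(1)\frac{Ss}{S+s}+\frac{\Gamma_n}n .
\]
Moreover $\E\|tz-\varphi\|_B^2\le(1-t)^2S+t^2s=Ss/(S+s)$. Sum over the blocks, and
use \eqref{eq:reduce}, the Lipschitz bound and Minkowski's inequality. This gives
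\begin{equation}\label{eq:oracle}
\big(2\pi\E\|\hat m_n-m\|_2^2\big)^{1/2}\le(1+o(1))\,\Omega^{1/2}+n^{-1/2+o(1)},
\quad
\Omega=\sum_B\frac{S_Bs_B}{S_B+s_B}+\int_{|\nu|>W_J}|\varphi|^2 .
\end{equation}

\medskip\noindent\textbf{Bound for $\Omega$.}
Let $I_\beta=\int_{-1}^1(1-|u|^\beta)^2du=4\beta^2/((\beta+1)(2\beta+1))$, and
define $W$ by $W^{2\beta+1}=2\beta L^2n/(I_\beta v)$. Then
$W=n^{1/(2\beta+1)+o(1)}$, so $W_0=o(W)$ and $W\le W_J$. The quantity $Ss/(S+s)$
is the minimum of $(1-u)^2S+u^2s$ over $u$. Choose $u=1$ on $B_0$ and
$u=(1-(W_{j-1}/W)^\beta)_+$ on $B_j$. Then $1-u\le(|\nu|/W)^\beta$ on each block,
and $W_{j-1}\ge|\nu|/(1+1/\log n)$ on $B_j$. Hence
\[
\Omega\le\frac{L^2}{W^{2\beta}}
+\frac vn\Big(2W_0+\Big(1+\frac1{\log n}\Big)I_\beta W\Big)
=(1+o(1))\,2\pi C_*(\beta,L)(v/n)^r .
\]
Since $r<1$ and $v\ge1/2$, the last term of the inequality in \eqref{eq:oracle} is
negligible. All the bounds are uniform on $\cP$.\qed

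\section{Proof of Theorem~\ref{theo:main}}\label{app:main}

Since $x_n\le\tau$ and $x_n=o(\log n)$, we have
$v(x_n,0)\le\min\{V,n^{o(1)}\}$. Proposition~\ref{prop:upper} therefore gives the
upper bounds. The bound on $V$ in (i) is clear, and its value in (ii) and (iii) is
Lemma~\ref{lem:V}. It remains to prove
\begin{equation}\label{eq:LB}
\liminf_{n\to\infty}n^rR_n\ge C_*(\beta,L)V^r .
\end{equation}
The argument does not use the exponential moments of $G$.

\medskip\noindent\textbf{Reduction to bounded durations.}
Let $x_0\in(0,\infty)$ satisfy $\bar G(x_0-)>0$, and let $H$ be a law on $(0,x_0]$
with $\bar H\le\bar G$. Write $\PP_H$ and $\E_H$ when the durations have law $H$.
It suffices to prove \eqref{eq:LB} with $V$ replaced by
$\E_H[\e^{2\lambda X'}\1(X'\le x_0)]$, for every such $x_0$ and $H$.

Indeed, for $P\in\cP$, replacing $X$ by $X\wedge x_0$ leaves every cluster with
$X'\le x_0$ unchanged. If $G$ has an atom at $\tau$, take $x_0=\tau$. Otherwise let
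$x_0\uparrow\tau$ and note that $\PP(X'=\tau)=0$. This is because $X'$ is one of
the variables $T_j-T_1+X_j$, which have continuous laws for $j\ge2$, while
$\PP(X_1=\tau)=0$.

Fix $\eta\in(0,1)$ with $\eta\le\bar G(x_0-)$, and define a law $H_*$ on $(0,x_0]$
by
\begin{equation}\label{eq:Hstar}
(1-\eta)\bar H_*(t)+\eta=\bar G(t),\qquad0\le t<x_0 .
\end{equation}

\medskip\noindent\textbf{Pulses that imitate clusters.}
Fix an integer $K\ge1$ and $0<\eps<\min\{1,L/3\}$. For $1\le k\le K$, define a
number $V_k\ge0$ and a law $H_k$ on $(0,x_0]$ by
\[
V_kH_k(dt)=\e^{2\lambda t}\,\1(t\le x_0)\,\PP_H(X'\in dt,\,N=k),
\]
with $H_k$ arbitrary if $V_k=0$. Put $V_*=\sum_{k\le K}V_k\ge V_1\ge1$.

Let $f$ be a gamma density with shape larger than $\beta+3$ and scale so large
that $\sob f\le\eps$. Its convolution powers $f_k=f^{*k}$ are smooth and positive
on $(0,\infty)$. They satisfy $\sob{f_k}\le\eps$ and
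$\int(f_k')^2/f_k<\infty$. Let $A>0$ and let $\chi\in C_c^\infty((0,A))$ be
nonzero, with $0\le\chi\le1$. Set
\[
F=\sum_{k\le K}V_kf_k,\qquad c_k=\chi f_k/\sqrt F,\qquad
c=\sum_{k\le K}V_kc_k=\chi\sqrt F .
\]
All these objects are fixed as $n\to\infty$, and constants $C$ may depend on them.
Define $W\asymp n^{1/(2\beta+1)}$ by
\begin{equation}\label{eq:W}
\frac{2\beta\|c\|_2^2\,W^{2\beta+1}}{(\beta+1)(2\beta+1)\,n}=(L-3\eps)^2 .
\end{equation}
Let $j$ range over the integers with $\nu_j=2\pi j/A\in[\eps W,W)$. For a real
vector $\theta=(\theta_{j,1},\theta_{j,2})_j$ with Euclidean norm $|\theta|$, put
\[
S_\theta(y)=\sqrt{\frac2A}\sum_j
\frac{\theta_{j,1}\sin\nu_jy-\theta_{j,2}\cos\nu_jy}{\nu_j},\qquad
s_\theta=S_\theta',\qquad u_{k,\theta}=(c_kS_\theta)' .
\]
On $[0,A]$ we have $\|s_\theta\|_2=|\theta|$, $\|S_\theta\|_2\le C|\theta|/W$ and
$\|S_\theta\|_\infty\le A\|s_\theta\|_\infty$. Also $\int u_{k,\theta}=0$.

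Let $\alpha=\eps\eta$. We define $P_\theta$ as a mixture of the following types of
pulses; given the type, duration and energy are independent.
\begin{itemize}
\item With probability $1-\alpha$ the pulse is \emph{ordinary}. Its duration has
law $\{(1-\eps)H+\eps(1-\eta)H_*\}/(1-\alpha)$ and its energy has density $f$.
\item With probability $\alpha V_k/V_*$ it is a \emph{decoy of type $k$}. Its
duration has law $H_k$ and its energy has density
$g_{k,\theta}=f_k+(V_*/\alpha)u_{k,\theta}$.
\end{itemize}
By \eqref{eq:Hstar}, the tail of the duration is at most $\bar G$. The energy
density is
\[
m_\theta=m_0+(cS_\theta)',\qquad\sob{m_0}\le\eps .
\]
Put $N_1(\theta)=\sob{(cS_\theta)'}$, $N_2(\theta)=\|s_\theta\|_\infty$ and
$\delta_n=W^{-\beta/2}$. On the compact convex set
$\Theta=\{N_1\le L-\eps,\ N_2\le\delta_n\}$ we have, for large $n$,
\begin{equation}\label{eq:close}
|g_{k,\theta}-f_k|\le C\delta_nf_k\le f_k/2 .
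\end{equation}
Hence $P_\theta\in\cP$ for all $\theta\in\Theta$.

\medskip\noindent\textbf{Bound for the Fisher information.}
Call \emph{skeleton} of a cluster the list of the relative arrival times,
durations and types of its pulses. Its law does not depend on $\theta$, and
neither does that of the idle periods. We give the statistician additional data.
If a cluster consists of $k\le K$ ordinary pulses, or of a single decoy of type
$k$, we reveal $(k,X',Y')$, without saying which of the two occurred. For any other
cluster we reveal its skeleton and $Y'$. Let $I_\theta(z)$ be the Fisher
information of one such observation in the direction $z$. We claim that
\begin{equation}\label{eq:info}
I_\theta(z)\le\big((1-\eps)^{-K}+o(1)\big)|z|^2
\quad\text{uniformly in $\theta\in\Theta$ and $z$.}
\end{equation}

Consider first the observations $(k,X',Y')$. Single decoys contribute the measure
$(\alpha V_k/V_*)\e^{-\lambda t}H_k(dt)g_{k,\theta}(y)dy$ to their law. Its
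derivative in the direction $z$ is $V_k\e^{-\lambda t}H_k(dt)u_{k,z}(y)dy$.
Ordinary clusters contribute a measure that is free of $\theta$ and at least
\[
(1-\eps)^k\,\PP_H(X'\in dt,N=k)f_k(y)\,dy
\ge(1-\eps)^KV_k\e^{-2\lambda t}H_k(dt)f_k(y)\,dy .
\]
So these observations contribute at most
$(1-\eps)^{-K}\sum_kV_k\int u_{k,z}^2/f_k$ to $I_\theta(z)$. Now
$u_{k,z}=c_ks_z+c_k'S_z$ and $\sum_kV_kc_k^2/f_k=\chi^2\le1$. The last sum is
therefore at most $(1+C/W)^2|z|^2$.

Every other cluster has $N\ge2$. Given its skeleton, $Y'$ is the sum of
independent energies $Y_1,\dots,Y_N$ with densities $g_1,\dots,g_N$. Its score is
$\sum_i\E[(\dot g_i/g_i)(Y_i)\mid Y']$, where the dot is the derivative in the
direction $z$. Only decoys have $\dot g_i\ne0$. Let pulse $i$ be a decoy of type
$k$, and choose $i'\ne i$. By \eqref{eq:close}, $g_{i'}=f_l+h$ for some $l\le K$,
with $|h|\le C\delta_nf_l$. Conditioning first on $Y_i+Y_{i'}$ and the remaining
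energies, we see that the $i$-th term of the score has second moment at most
\[
\int\frac{(\dot g_i*g_{i'})^2}{g_i*g_{i'}}
\le C\int\frac{\big((c_kS_z)*f_l'+u_{k,z}*h\big)^2}{f_k*f_l}
\le C(W^{-2}+\delta_n^2)|z|^2 .
\]
The last step uses the Cauchy--Schwarz bound
\[
\int\frac{(h_1*h_2)^2}{f_k*f_l}\le\int\frac{h_1^2}{f_k}\int\frac{h_2^2}{f_l}.
\]
These clusters thus contribute at most $C(W^{-2}+\delta_n^2)\E[N^2]|z|^2$. All
durations are at most $x_0$, so any gap longer than $x_0$ between arrivals ends
the cluster. Hence $N$ has a geometric tail, and \eqref{eq:info} follows.

\medskip\noindent\textbf{The prior.}
Let $\pi_0$ be the density under which the $\theta_{j,i}$ are independent centred
Gaussian variables with variances
$\varsigma_j^2=n^{-1}((W/\nu_j)^\beta-1)\le C/n$. We show that $\pi_0$
concentrates well inside $\Theta$.

Leibniz's rule and interpolation between integer orders give
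$N_1(z)\le CW^\beta|z|$. The Gaussian Poincar\'e inequality then gives
$\mathrm{Var}_{\pi_0}N_1\le CW^{2\beta}/n\to0$. Combining sine and cosine into a
complex exponential,
\[
\E_{\pi_0}N_1^2=\frac2A\sum_j\varsigma_j^2
\int(1+|\omega|)^{2\beta}\frac{\omega^2}{\nu_j^2}|c^*(\omega-\nu_j)|^2d\omega .
\]
Since $c^*$ decays rapidly, the integral is $(1+o(1))2\pi\|c\|_2^2\nu_j^{2\beta}$,
uniformly in $j$. A Riemann sum and \eqref{eq:W} give
\[
\E_{\pi_0}N_1^2\le(1+o(1))\frac{2\|c\|_2^2W^{2\beta+1}}n
\int_0^1(u^\beta-u^{2\beta})\,du=(L-3\eps)^2+o(1).
\]
Next, $N_2(z)\le C\sqrt W|z|$. By Bernstein's inequality for trigonometric
polynomials, $N_2(\theta)$ is at most twice the maximum of $|s_\theta|$ on a grid
of mesh $1/W$. Each $s_\theta(y)$ is Gaussian with variance at most $CW/n$. Hence
$\E_{\pi_0}N_2\le CW^{-\beta}\sqrt{\log W}=o(\delta_n)$.

Let $[u]$ be the point of $[0,1]$ nearest to $u$, and put
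\[
\zeta=\big[(L-\eps-N_1)/\eps\big]\,\big[2-2N_2/\delta_n\big].
\]
This function vanishes outside $\Theta$, and $\pi_0(\zeta=1)\to1$. Its Lipschitz
constant is at most $C(W^\beta+W^{(1+\beta)/2})=o(\sqrt n)$. Our prior is
$\pi_1=\zeta^2\pi_0/\int\zeta^2\pi_0$. Its information in the direction $z$ is
\begin{equation}\label{eq:prior}
I_{\pi_1}(z)
=\frac{\int(\zeta\,\partial_z\log\pi_0+2\partial_z\zeta)^2\pi_0}{\int\zeta^2\pi_0}
\le(1+o(1))\sum_{j,i}\frac{z_{j,i}^2}{\varsigma_j^2}+o(n)|z|^2 .
\end{equation}

\medskip\noindent\textbf{Conclusion.}
Write $m_\theta(y)=m_0(y)+\langle e(y),\theta\rangle$. Then
\[
e_{j,1}(y)^2+e_{j,2}(y)^2=\frac2A\Big(c(y)^2+\frac{c'(y)^2}{\nu_j^2}\Big)
\ge\frac2Ac(y)^2 .
\]
The likelihood $p_\theta$ of the $n$ augmented observations is a polynomial in
$\theta$ and has a centred score. The prior is Lipschitz with compact support. For
any estimator $\tilde m$, integration by parts gives
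\[
\int(\tilde m(y)-m_\theta(y))\,\partial_z(\pi_1p_\theta)\,d\theta
=\langle e(y),z\rangle\int\pi_1p_\theta\,d\theta .
\]
Integrating over the data and applying the Cauchy--Schwarz inequality, we get the
van Trees inequality
\[
\int\E_\theta(\tilde m(y)-m_\theta(y))^2\,\pi_1(\theta)\,d\theta
\ge\frac{\langle e(y),z\rangle^2}{n\sup_\Theta I_\theta(z)+I_{\pi_1}(z)} .
\]
Take $z_{j,i}=e_{j,i}(y)/(n+\varsigma_j^{-2})$, and note that
$(n+\varsigma_j^{-2})^{-1}=n^{-1}(1-(\nu_j/W)^\beta)$. Using \eqref{eq:info} and
\eqref{eq:prior} and integrating over $y\in[0,A]$, we obtain
\[
R_n^A\ge(1-o(1))(1-\eps)^K\,\frac{\|c\|_2^2\,W}{\pi n}\int_\eps^1(1-u^\beta)\,du .
\]
By \eqref{eq:W}, this means
\begin{equation}\label{eq:LBA}
\liminf_{n\to\infty}n^rR_n^A\ge(1-\eps)^K\,C_*(\beta,L-3\eps)\,\|c\|_2^{2r}\,
\frac{\beta+1}\beta\int_\eps^1(1-u^\beta)\,du .
\end{equation}
We have $R_n\ge R_n^A$, and $\|c\|_2^2=\int\chi^2F$ can be made arbitrarily close
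to $V_*$ by the choice of $A$ and $\chi$. Let $\eps\to0$ and then $K\to\infty$.
Since $V_*\uparrow\E_H[\e^{2\lambda X'}\1(X'\le x_0)]$, this proves
\eqref{eq:LB}.\qed

\section{Proof of Theorem~\ref{theo:local}}\label{app:local}

\noindent\textbf{Upper bounds.}
For $\gamma=0$ the zero estimator suffices, so let $\gamma>0$. Since $m$ vanishes
on $(-\infty,0)$, we can write $\e^{-\sigma y}m(y)=h_\sigma(y)m(y)$ with a fixed
Schwartz function $h_\sigma$. Multiplication by $h_\sigma$ is bounded for
$\sob\cdot$. Plancherel's theorem thus gives, uniformly on $\cP$,
\begin{equation}\label{eq:loc}
\E\int_0^A(\hat m_{\sigma,x,W}-m)^2\le C_\sigma\Big(W^{-2\beta}
+\int_{-W}^W\E|(\hat\varphi_x-\varphi)(\sigma+\ii\nu)|^2d\nu\Big).
\end{equation}
As $\sigma\to\infty$, $\varphi(\sigma)\le\|m\|_2/\sqrt{2\sigma}$ tends to $0$
uniformly on $\cP$. By H\"older's inequality, so does
$\psi=\E[\e^{\mu X-2\sigma Y}]$ for each $\mu\in[0,\gamma)$. We shall take
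$x\le\lambda^{-1}\log n$. Given $\eps>0$, a large fixed $\sigma$ then ensures
$D^c=O(n^\eps)$ in Proposition~\ref{prop:lin}.

Suppose $\gamma>\lambda$. Take $\mu\in(\lambda,\gamma)$, and $\sigma$ so large
that also $\lambda\psi\le(\mu-\lambda)/2$. By Lemma~\ref{lem:damp}, $v$ is bounded
uniformly in $x$. Let $x=(2\lambda)^{-1}\log n$ and $W=n^{1/(2\beta+1)}$. Then
$\bar G(x)^2=O(1/n)$. By \eqref{eq:dec} and \eqref{eq:rem}, the integral on the
right of \eqref{eq:loc} is $O(W/n+n^{\eps-1})$. This is $O(n^{-r})$ if
$\eps<1-r$.

Suppose $0<\gamma\le\lambda$. Put $\kappa=2\gamma/(\lambda+\gamma)$,
$x=(\lambda+\gamma)^{-1}\log n$ and $W=n^{\kappa/(2\beta+1)}$. Then
$\bar G(x)^2=n^{-\kappa+o(1)}$ and $\e^{(\lambda-\gamma)x}=n^{1-\kappa}$. For
$\mu$ close to $\gamma$ and $\sigma$ large, Lemma~\ref{lem:damp} gives
$1+v=O(n^{1-\kappa+\eps})$. By \eqref{eq:crude}, the right side of \eqref{eq:loc}
is $O(n^{-r\kappa+2\eps})$. As $\eps$ is arbitrary, the upper bound in (ii)
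follows. A single sequence of estimators attains it if $\sigma$ increases to
infinity slowly enough.

\medskip\noindent\textbf{Lower bounds.}
The lower bound in (i) is \eqref{eq:LBA}, which holds for every $A>0$ and every
$G$. For (ii) we hide a narrow spectral line in pulses that are too long ever to be
seen alone. Fix $\eps>0$ and put
\[
x=\frac{\log n}{\lambda+\gamma},\qquad\alpha=n^{-\gamma/(\lambda+\gamma)-\eps}.
\]
Choose an integer $l\ge1$ such that $n\alpha^{2l/(2\beta+1)}\to0$. Let
$f\in C_c^\infty((0,\infty))$ be a density with $\sob f\le L/2$. Let
$g\in C_c^\infty((0,1))$ be a density, and let $U\in C_c^\infty((0,1))$ be nonzero
with $|U^{(l)}|\le g$. Define the densities
\[
g_\pm(y)=h^{-1}(g\pm U^{(l)})(y/h),\qquad h=C_1\alpha^{2/(2\beta+1)} .
\]
For $h\le1$ we have $\sob{g_\pm}\le Ch^{-\beta-1/2}$. So
$\alpha\sob{g_\pm}\le L/2$ if the constant $C_1$ is large enough.

Let $H_*$ be as in \eqref{eq:Hstar}, for any admissible $x_0$ and $\eta$. Under
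$P_\pm$, a pulse is ordinary with probability $1-\alpha$; it then has duration law
$H_*$ and an independent energy with density $f$. Otherwise it is long, with
duration $x$ and energy density $g_\pm$. For large $n$ we have
$\alpha\le\min\{\eta,\bar G(x)\}$ and $h\le\min\{1,A\}$. Hence $P_\pm\in\cP$, and
the two energy densities satisfy
\begin{equation}\label{eq:sep}
\int_0^A(m_+-m_-)^2=4\alpha^2h^{-1}\|U^{(l)}\|_2^2\asymp\alpha^{2r}.
\end{equation}

The skeleton of a cluster, defined as in Appendix~\ref{app:main}, has the same law
under $P_+$ and $P_-$. A cluster without ordinary pulses must begin with a long
pulse during which no ordinary pulse arrives. This has probability at most
$\alpha\e^{-\lambda(1-\alpha)x}=O(n^{-1-\eps})$. Given any other skeleton, we
replace $g_+$ by $g_-$ in one long pulse at a time. The two conditional densities
of $Y'$ are then at $L^1$ distance at most
\[
N\|(g_+-g_-)*f\|_1\le2Nh^l\|U\|_1\|f^{(l)}\|_1 .
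\]
Since $\E N\le\e^{\lambda\mu_G}$, the total variation distance between the laws of
the two samples is $O(n^{-\eps}+nh^l)=o(1)$.

Any estimator defines a test, by selecting the nearer of $m_+$ and $m_-$ in
$L^2[0,A]$. The two error probabilities of this test sum to at least $1-o(1)$.
When the test errs, the loss is at least a quarter of \eqref{eq:sep}. Hence
$R_n^A$ is at least a positive constant times
$\alpha^{2r}=n^{-2r\gamma/(\lambda+\gamma)-2r\eps}$. Since $\eps$ is arbitrary,
the proof is complete.\qed

\end{document}
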